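\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{iprop}[ithm]{Proposition}
\newtheorem*{iconj*}{Conjecture}
\newtheorem*{iprob*}{Problem}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\ZZ}{\mathbf{Z}}
\newcommand*{\RR}{\mathbf{R}}
\newcommand*{\FF}{\mathbf{F}}
\newcommand*{\se}{\subseteq}
\newcommand*{\NP}{\mathsf{NP}}
\newcommand*{\coNP}{\mathsf{coNP}}
\newcommand*{\NEXP}{\mathsf{NEXP}}

\title[Common fundamental domains]{Common fundamental domains,\\ Boolean circuits and directions}
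\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolountzakis asked in 1997 when finitely many lattices, or subgroups of an abelian group, have a common fundamental domain. Complete answers are known for up to three subgroups of a finite abelian group. We prove that the general problem is $\NEXP$-complete. It follows unconditionally that it has no good characterization.

We also show that $p$ subgroups of equal order in a finite abelian $p$-group need not have a common transversal, although they do if they are isomorphic.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{One tile for several lattices}
Let $\Lambda$ be a lattice in $\RR^d$, always of full rank. A \textbf{fundamental domain} for $\Lambda$ is a set meeting each coset of $\Lambda$ exactly once. For a subgroup of an abstract abelian group, such a set is called a \textbf{transversal}. This article concerns the following problem of Kolountzakis~\cite{Kol97}; see also~\cite{ALS,Kol22}.

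\medskip
\emph{When do finitely many lattices of equal covolume have a common fundamental domain? When do finitely many subgroups of equal finite index have a common transversal?}

\medskip
The problem is a finite version of Steinhaus's question about a common fundamental domain for all rotates of $\ZZ^2$, which was solved by Jackson and Mauldin~\cite{JM}.

Lattices in general position present no obstruction: Kolountzakis~\cite{Kol97} constructed a measurable common fundamental domain whenever the sum of the dual lattices is direct. Any two lattices of equal covolume also have one, by Han--Wang~\cite{HW}. On the other hand, the three lattices of index two in $\ZZ^2$ have none. For sublattices of $\ZZ^d$, the two questions above are the same question about finite abelian groups, and measurability plays no role (Lemma~\ref{lem:dictionary}).

Aivazidis, Loukaki and Sambale~\cite{ALS} solved that question for three cyclic subgroups. Recently, Loukaki and Spyridakis~\cite{LS} solved it for three arbitrary subgroups. The only obstruction comes from the absence of complete mappings on cyclic $2$-groups, as in the Hall--Paige theorem~\cite{HP}.

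\subsection{There is no good criterion}
In view of these results, one could hope for a longer list of obstructions that covers any number of lattices. The usual minimal requirement, going back to Edmonds~\cite{Edmonds}, is that a criterion should provide certificates that can be checked in polynomial time. We show that this is impossible.

Lattices in $\ZZ^d$ are given by bases, written in binary. The class of problems decidable in non-deterministic time $2^{\mathrm{poly}}$ is denoted by $\NEXP$.

\begin{ithm}\label{ithm:NEXP}
Deciding whether a finite family of lattices of equal index in $\ZZ^d$ has a common fundamental domain is $\NEXP$-complete. (The dimension and the number of lattices are part of the input.)

This remains true for lattices containing $2\ZZ^d$. That is, it is $\NEXP$-complete to decide whether subspaces of equal dimension in $\FF_2^d$ have a common transversal.
\end{ithm}

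In contrast to $\NP$-completeness, this has consequences that do not rest on any unproved hypothesis.

\begin{icor}\label{icor:no-criterion}
The problem is neither in $\NP$ nor in $\coNP$. In other words, neither the existence nor the non-existence of a common fundamental domain can always be certified in polynomial time.
\end{icor}

The lattices in our proof are very close to one another: one of them meets each of the others in a subgroup of index at most four.

\subsection{Few subgroups, large primes}
It remains reasonable to ask for sufficient conditions. The $p+1$ lines through the origin of $\FF_p^2$ have no common transversal, since any two points are congruent modulo one of them. This is the extreme case for direct summands: by~\cite[Theorem~A]{ALS}, up to $p$ isomorphic direct summands of a finite abelian $p$-group even have a common complement. This suggests the following statement, which to our knowledge goes back to~\cite{ALS}.

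\begin{iconj*}
Let $A_1,\ldots,A_m$ be subgroups of equal order in a finite abelian group. If no prime smaller than $m$ divides that order, then they have a common transversal.
\end{iconj*}

It holds for $m\leq 3$ by the results quoted above. We show that it is false in general, already in the plane.

\begin{ithm}\label{ithm:plane}
Let $p\geq 47$ be a prime and let $m=2\lfloor (p+5)/3\rfloor+4$, so that $m<p$.

Then $(\ZZ/p^2)^2$ contains $m$ subgroups of order $p^2$ without a common transversal. In particular, $\ZZ^2$ contains $m$ lattices of index $p^2$ without a common fundamental domain.
\end{ithm}

All but one of these subgroups are cyclic. The exception is necessary, because the conjecture becomes true when equality of orders is strengthened to isomorphism. The subgroups need not be direct summands.

\begin{iprop}\label{iprop:isomorphic}
The conjecture holds if the subgroups $A_j$ are mutually isomorphic. It also holds if the quotients by the $A_j$ are mutually isomorphic.
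\end{iprop}

Our results leave open the case of a bounded number $m\geq 4$ of lattices.

\begin{iprob*}
For fixed $m$, can the existence of a common fundamental domain for $m$ sublattices of $\ZZ^d$ be decided in polynomial time?
\end{iprob*}

\subsection{Methods}
For Theorem~\ref{ithm:NEXP}, we view a transversal as the graph of a function and each further subgroup as a functional equation. This way of programming with tilings is familiar from the work of Greenfeld and Tao~\cite{GT}. Here the tiles must be subgroups, and all equations are unchanged when a constant is added to the function. We therefore store the data in derivatives. A $2\times 2$ determinant then serves as a logical gate, and seven linear equations indexed by the Fano plane force the data to be non-constant.

Theorem~\ref{ithm:plane} has two steps. First, G\'acs's refinement~\cite{Gacs} of the theorems of R\'edei--Megyesi~\cite{Redei} and Lov\'asz--Schrijver~\cite{LoSc} forces a transversal to be affine along two directions. Then we apply the summation argument of the Hall--Paige obstruction in three more directions. The translation into permutations of $\FF_p$ is of the same kind as in~\cite{JM}.

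\subsection*{Organization}
Section~\ref{sec:prelim} relates lattices to finite groups and states the results that we quote. Theorem~\ref{ithm:NEXP} and its corollary are proved in Section~\ref{sec:circuits}. Section~\ref{sec:few}, which is independent of Section~\ref{sec:circuits}, contains Theorem~\ref{ithm:plane} and Proposition~\ref{iprop:isomorphic}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Lattices and finite groups}
For sublattices of $\ZZ^d$, the various notions of a common fundamental domain lead to the same existence problem. We recall the standard argument.

\begin{lem}\label{lem:dictionary}
Let $\Lambda_1,\ldots,\Lambda_m\se\ZZ^d$ be lattices, all containing a lattice $N$. The following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The $\Lambda_j$ have a common fundamental domain.\label{pt:set}
\item There is a measurable set $\Omega$ with $|\Omega\cap(x+\Lambda_j)|=1$ for all $j$ and almost all $x\in\RR^d$.\label{pt:ae}
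\item The subgroups $\Lambda_j/N$ have a common transversal in $\ZZ^d/N$.\label{pt:finite}
\item Some finite union of integer translates of $[0,1)^d$ is a common fundamental domain.\label{pt:cubes}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega$ be as in~\ref{pt:set} or~\ref{pt:ae}. Since $\ZZ^d$ is countable, there is $x$ such that $\Omega$ meets $x+z+\Lambda_j$ exactly once for all $z\in\ZZ^d$ and all $j$. Thus $(\Omega-x)\cap\ZZ^d$ is a common transversal in $\ZZ^d$, and its image modulo $N$ gives~\ref{pt:finite}.

Given~\ref{pt:finite}, lift each element of a common transversal to $\ZZ^d$. If $S$ is the resulting set, then $S+[0,1)^d$ satisfies~\ref{pt:cubes}. Finally, \ref{pt:cubes} implies both~\ref{pt:set} and~\ref{pt:ae}.
\end{proof}

\subsection{Complexity}\label{sec:complexity}
Hardness and completeness refer to polynomial-time many-one reductions.

A \textbf{dependency quantified Boolean formula} consists of a Boolean formula $\Phi(x_1,\ldots,x_n,y_1,\ldots,y_l)$ together with subsets $D_1,\ldots,D_l$ of $\{1,\ldots,n\}$. It is \textbf{true} if there are functions $y_j\colon\FF_2^n\to\FF_2$, with $y_j$ depending only on the coordinates in $D_j$, such that
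\begin{equation*}
\Phi\big(x,y_1(x),\ldots,y_l(x)\big)=1\quad\text{for all } x\in\FF_2^n.
\end{equation*}

\begin{thm}[Peterson--Reif~\cite{PR}; see also~\cite{PRA}]\label{thm:DQBF}
Deciding whether a dependency quantified Boolean formula is true is $\NEXP$-complete.\qed
\end{thm}

We also use that $\NP\neq\NEXP$, which follows from the non-deterministic time hierarchy theorem~\cite{SFM}.

\subsection{Directions}
Let $p$ be an odd prime. A set $U\se\FF_p^2$ \textbf{determines} a direction in $\FF_p\cup\{\infty\}$ if some line of that slope contains two points of $U$. We call $U$ \textbf{exceptional} if it is the image of the graph of $x\mapsto x^{(p+1)/2}$ under an invertible affine map. Exceptional sets determine exactly $(p+3)/2$ directions~\cite{LoSc}.

\begin{thm}[G\'acs~\cite{Gacs}]\label{thm:Gacs}
A set of $p$ points in $\FF_p^2$ that determines fewer than $2(p-1)/3$ directions is a line or is exceptional.\qed
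\end{thm}

\section{Transversals and circuits}\label{sec:circuits}
In this section, all vector spaces are finite-dimensional over $\FF_2$. Given a function $f$ on such a space and a vector $u$, we write
\begin{equation*}
\partial_u f(z)=f(z+u)+f(z).
\end{equation*}
The standard basis of $\FF_2^n$ is denoted by $e_1,\ldots,e_n$.

\subsection{A translation-invariant problem}
Any translate of a common transversal is again one. We begin by recasting Theorem~\ref{thm:DQBF} in a form that has the same symmetry.

\begin{defi}
A \textbf{Boolean system} on $\FF_2^n$ consists of a finite set $B$ of unknown functions $\FF_2^n\to\FF_2$ and a list of equations, each of one of the following forms, where $a,b,c\in B$ need not be distinct.
\begin{enumerate}[label=\normalfont(B\arabic*), itemsep=2pt]
\item $\partial_{e_i}b=0$.\label{B:inv}
\item $\partial_{e_i}b=1$.\label{B:flip}
\item $b=1$.\label{B:one}
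\item $c+ab=1$.\label{B:nand}
\end{enumerate}
All equations are required to hold at every point of $\FF_2^n$. As an input, $n$ is written in unary.
\end{defi}

\begin{lem}\label{lem:system}
Deciding whether a Boolean system has a solution is $\NEXP$-hard.
\end{lem}

\begin{proof}
Consider a dependency quantified Boolean formula, with notation as in Section~\ref{sec:complexity}. We can convert $\Phi$ in polynomial time into a circuit all of whose gates are \textsc{nand} gates $(a,b)\mapsto 1+ab$. Introduce an unknown $\xi_i$ for each input $x_i$, an unknown for each input $y_j$, and an unknown for each gate. Impose
\begin{equation*}
\partial_{e_i}\xi_i=1,\qquad \partial_{e_h}\xi_i=0\quad(h\neq i),\qquad \partial_{e_i}y_j=0\quad(i\notin D_j).
\end{equation*}
Impose also~\ref{B:nand} for each gate $c$ with inputs $a,b$, and~\ref{B:one} for the output of the circuit.

The formula is true if and only if this system has a solution with $\xi_i(x)=x_i$ for all $i$. In an arbitrary solution, we have $\xi_i(x)=x_i+\kappa_i$ for some $\kappa\in\FF_2^n$. Replacing every unknown $b$ by $x\mapsto b(x+\kappa)$ preserves all equations and gives a solution with $\xi_i(x)=x_i$. The lemma thus follows from Theorem~\ref{thm:DQBF}.
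\end{proof}

\subsection{Subspaces as equations}
Let $V,W$ be vector spaces and identify $W$ with $\{0\}\times W$. The transversals of $W$ in $V\times W$ are precisely the graphs of arbitrary maps $F\colon V\to W$.

Consider a subspace $U\se V$ of dimension $k$, a linear surjection $\pi\colon W\to\FF_2^k$ and a linear map $\varphi\colon U\to\FF_2^k$. We define
\begin{equation*}
A(U,\pi,\varphi)=\big\{(u,w)\in U\times W:\ \pi(w)=\varphi(u)\big\}.
\end{equation*}
This subspace has the same dimension as $W$, and it meets $W$ in a subgroup of index $2^k$.

\begin{lem}\label{lem:graph}
The graph of $F\colon V\to W$ is a transversal of $A(U,\pi,\varphi)$ if and only if, for every $z\in V$, the map
\begin{equation*}
U\longrightarrow\FF_2^k,\qquad u\longmapsto \pi F(z+u)+\varphi(u)
\end{equation*}
is injective.
\end{lem}

\begin{proof}
The graph has $|V|$ points and this is also the index of $A(U,\pi,\varphi)$. Therefore it is a transversal if and only if its points are pairwise incongruent. Points lying over different cosets of $U$ are never congruent. For $u,u'\in U$, the points over $z+u$ and $z+u'$ are congruent exactly when
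\begin{equation*}
\pi F(z+u)+\pi F(z+u')=\varphi(u)+\varphi(u').\qedhere
\end{equation*}
\end{proof}

For $k=1$, this condition is a linear equation.

\begin{lem}\label{lem:linear}
Let $u\in V$ be non-zero, let $\pi$ be a non-zero linear form on $W$ and let $\epsilon\in\FF_2$. Set $U=\{0,u\}$ and $\varphi(u)=1+\epsilon$.

Then the graph of $F$ is a transversal of $A(U,\pi,\varphi)$ if and only if $\partial_u(\pi F)=\epsilon$.
\end{lem}

\begin{proof}
The map in Lemma~\ref{lem:graph} is injective if and only if its two values add up to $1$. Their sum is $\partial_u(\pi F)(z)+1+\epsilon$.
\end{proof}

\subsection{Storing functions in derivatives}
Fix a Boolean system on $\FF_2^n$ with set of unknowns $B$. We take
\begin{equation*}
V=\FF_2^n\times\FF_2\times\FF_2\qquad\text{and}\qquad W=\FF_2^B\times\FF_2^B\times\FF_2.
\end{equation*}
Points of $V$ are written $(x,s,t)$, and the standard basis of $V$ is $e_1,\ldots,e_n,\sigma,\tau$. The coordinates of a map $F\colon V\to W$ are denoted by $F_b$, $F'_b$ (for $b\in B$) and $H$.

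For each $b\in B$, consider the three equations
\begin{equation}\label{eq:store}
\partial_\tau F_b=0,\qquad \partial_\sigma F'_b=0,\qquad \partial_{\sigma+\tau}(F_b+F'_b)=0.
\end{equation}

\begin{lem}\label{lem:store}
The equations~\eqref{eq:store} hold if and only if there are functions $b,r,r'\colon\FF_2^n\to\FF_2$ such that
\begin{equation}\label{eq:form}
F_b(x,s,t)=b(x)\,s+r(x)\qquad\text{and}\qquad F'_b(x,s,t)=b(x)\,t+r'(x).
\end{equation}
\end{lem}

We then say that $F$ \textbf{stores} the function $b$, which we denote by the same letter as the corresponding unknown.

\begin{proof}
Every function $\FF_2\to\FF_2$ is affine. Hence the first two equations say that $F_b=b(x)s+r(x)$ and $F'_b=b'(x)t+r'(x)$ for some functions $b,b',r,r'$. The third one then reads $b+b'=0$.
\end{proof}

If $F$ is linear, then all stored functions are constant. To express~\ref{B:flip}, we must therefore rule out linear maps, using only the equations provided by Lemma~\ref{lem:linear}. This is the purpose of the coordinate $H$. Given $b$ and $i$, consider
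\begin{equation}\label{eq:flip}
\begin{aligned}
\partial_{e_i}H&=0, &\qquad \partial_{e_i+\sigma}(H+F'_b)&=0,\\
\partial_{e_i+\tau}(H+F_b)&=0, &\qquad \partial_{e_i+\sigma+\tau}(H+F_b+F'_b)&=1.
\end{aligned}
\end{equation}
Together with~\eqref{eq:store}, this makes one equation for each of the seven non-zero vectors in the span of $e_i,\sigma,\tau$.

\begin{prop}\label{prop:flip}
If $F$ satisfies~\eqref{eq:store} and~\eqref{eq:flip}, then the stored function $b$ satisfies $\partial_{e_i}b=1$.

Conversely, if $\partial_{e_i}b=1$, then $F_b=b(x)s$, $F'_b=b(x)t$ and $H=st$ satisfy~\eqref{eq:flip}.
\end{prop}

\begin{proof}
We use the notation of~\eqref{eq:form}. Fix $x\in\FF_2^n$. By the first equation of~\eqref{eq:flip}, we can define
\begin{equation*}
h(s,t)=H(x,s,t)=H(x+e_i,s,t).
\end{equation*}
Evaluate the equation in direction $e_i+\sigma$ at $(x,0,1)$, and the equations in directions $e_i+\tau$ and $e_i+\sigma+\tau$ at $(x,0,0)$. We obtain respectively
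\begin{align*}
h(1,1)+h(0,1)+\partial_{e_i}b(x)+\partial_{e_i}r'(x)&=0,\\
h(0,1)+h(0,0)+\partial_{e_i}r(x)&=0,\\
h(1,1)+h(0,0)+\partial_{e_i}r(x)+\partial_{e_i}r'(x)&=1.
\end{align*}
In the last line, two occurrences of $b(x+e_i)$ have cancelled. The sum of these three identities is $\partial_{e_i}b(x)=1$.

For the converse, $H=st$ does not depend on $x$. Translation by $e_i+\sigma$ changes both $b(x)$ and $s$, and hence preserves $H+F'_b=t\,(s+b(x))$. In the same way, translation by $e_i+\tau$ preserves $H+F_b=s\,(t+b(x))$. Finally,
\begin{equation*}
H+F_b+F'_b=st+b(x)s+b(x)t
\end{equation*}
is the majority value of the three bits $s,t,b(x)$. Translation by $e_i+\sigma+\tau$ changes all three of them, and therefore it changes the majority.
\end{proof}

It remains to express the gates, for which we take $k=2$.

\begin{prop}\label{prop:gate}
Let $a,b,c\in B$. Let $U$ be the span of $\sigma$ and $\tau$, and define $\pi\colon W\to\FF_2^2$ and $\varphi\colon U\to\FF_2^2$ by
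\begin{equation*}
\pi F=(F_c+F'_a,\ F_b)\qquad\text{and}\qquad\varphi(s\sigma+t\tau)=(0,t).
\end{equation*}
Suppose that $F$ satisfies~\eqref{eq:store} for $a$, $b$ and $c$. Then the graph of $F$ is a transversal of $A(U,\pi,\varphi)$ if and only if the stored functions satisfy $c+ab=1$.
\end{prop}

\begin{proof}
The map $\pi$ is onto even when some of $a,b,c$ coincide, because its second component is non-zero and the coordinate $F'_a$ occurs only in the first.

Let $z=(x,s_0,t_0)$. By~\eqref{eq:form}, the map in Lemma~\ref{lem:graph} is, up to an additive constant,
\begin{equation*}
\begin{pmatrix}s\\ t\end{pmatrix}\longmapsto
\begin{pmatrix}c(x)&a(x)\\ b(x)&1\end{pmatrix}
\begin{pmatrix}s\\ t\end{pmatrix}.
\end{equation*}
It is injective if and only if the determinant $c(x)+a(x)b(x)$ equals $1$.
\end{proof}

\subsection{Completeness}
We can now assemble the reduction.

\begin{proof}[Proof of Theorem~\ref{ithm:NEXP}]
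We first check that the problem is in $\NEXP$. Let $D$ be the common index of the lattices. It is the absolute value of the determinant of a given basis, and hence $D^d$ is at most exponential in a polynomial of the input length. All the lattices contain $D\ZZ^d$. By Lemma~\ref{lem:dictionary}, it suffices to guess $D$ points of $(\ZZ/D)^d$ and to verify that no two of them are congruent modulo any of the lattices. This takes exponential time.

For hardness, we reduce from the problem of Lemma~\ref{lem:system}. Given a Boolean system, define $V$ and $W$ as above. We form the family of subspaces of $V\times W$ consisting of:
\begin{enumerate}[label=\normalfont(\alph*), itemsep=2pt]
\item the subspace $W$;\label{fam:W}
\item for each $b\in B$, the three subspaces expressing~\eqref{eq:store};\label{fam:store}
\item for each equation~\ref{B:inv}, the subspace expressing $\partial_{e_i}F_b=0$;\label{fam:inv}
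\item for each equation~\ref{B:flip}, the four subspaces expressing~\eqref{eq:flip};\label{fam:flip}
\item for each equation~\ref{B:one}, the subspace expressing $\partial_\sigma F_b=1$;\label{fam:one}
\item for each equation~\ref{B:nand}, the subspace of Proposition~\ref{prop:gate}.\label{fam:nand}
\end{enumerate}
In~\ref{fam:store}--\ref{fam:one}, the subspaces are those of Lemma~\ref{lem:linear}. All members of the family have dimension $2|B|+1$, and the ambient space has dimension $d=n+2|B|+3$. Their preimages in $\ZZ^d$ are lattices of equal index containing $2\ZZ^d$. Bases for the subspaces and for these lattices can be written down in polynomial time. In view of Lemma~\ref{lem:dictionary}, it remains to prove that the family has a common transversal if and only if the system has a solution.

Suppose that there is a common transversal. By~\ref{fam:W}, it is the graph of a map $F$. By~\ref{fam:store} and Lemma~\ref{lem:store}, $F$ stores a function for each $b\in B$, and this function is given by $\partial_\sigma F_b$. We claim that the stored functions solve the system. Indeed, \ref{fam:inv} gives $\partial_{e_i}b=\partial_\sigma\partial_{e_i}F_b=0$ and \ref{fam:one} gives $b=1$. The equations~\ref{B:flip} and~\ref{B:nand} follow from Propositions~\ref{prop:flip} and~\ref{prop:gate}.

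Conversely, given a solution of the system, define
\begin{equation*}
F_b(x,s,t)=b(x)\,s,\qquad F'_b(x,s,t)=b(x)\,t,\qquad H(x,s,t)=st.
\end{equation*}
The graph of $F$ is a transversal of $W$. It is a transversal of the subspaces in~\ref{fam:store} by Lemma~\ref{lem:store}, and the equations in~\ref{fam:inv} and~\ref{fam:one} hold by definition of $F_b$. The second part of Proposition~\ref{prop:flip} takes care of~\ref{fam:flip}; note that the same function $H$ serves for all $b$ and $i$. Proposition~\ref{prop:gate} takes care of~\ref{fam:nand}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{icor:no-criterion}]
If the problem were in $\NP$, then Theorem~\ref{ithm:NEXP} would give $\NEXP=\NP$, which is false. If it were in $\coNP$, we would have $\NP\se\NEXP\se\coNP$. Taking complements yields $\coNP\se\NP$, and hence again $\NEXP=\NP$.
\end{proof}

\begin{rem}
Take $n=1$ and a single unknown $b$. Then $W$ and the seven subspaces expressing~\eqref{eq:store} and~\eqref{eq:flip} are eight three-dimensional subspaces of $\FF_2^6$. By Proposition~\ref{prop:flip}, they have a common transversal but no common linear complement.
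\end{rem}

\section{Few subgroups}\label{sec:few}
\subsection{Testing for affine maps}
A function $f\colon\FF_p\to\FF_p$ is \textbf{affine} if it is of the form $x\mapsto\alpha x+\beta$. Theorem~\ref{thm:Gacs} implies that about a third of all slopes suffice to force this property, provided they are well chosen.

\begin{lem}\label{lem:test}
Let $p\geq 47$ be a prime and let $k=\lfloor(p+5)/3\rfloor$. There is a set $I\se\FF_p$ of size $k$ with the following property.

If $f\colon\FF_p\to\FF_p$ is such that $x\mapsto f(x)-ax$ is injective for every $a\in I$, then $f$ is affine.
\end{lem}

\begin{proof}
An exceptional set leaves exactly $(p-1)/2$ directions undetermined. Affine maps act on directions through $\mathrm{PGL}_2(\FF_p)$, and hence fewer than $p^3$ sets of undetermined directions arise in this way. Each of them contains at most
\begin{equation*}
\binom{(p-1)/2}{k}\leq 2^{-k}\binom{p}{k}
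\end{equation*}
subsets of $\FF_p$ of size $k$. Moreover $2^k>p^3$: for $p=47$ this reads $131072>103823$, and for $p\geq 53$ it follows from $k\geq(p+3)/3$. We can therefore choose $I$ of size $k$ such that every exceptional set determines a direction in $I$.

Let now $f$ be as in the statement. Its graph determines no direction in $I\cup\{\infty\}$. Thus it is not exceptional, and it determines at most
\begin{equation*}
p-k\leq\frac{2p-3}{3}<\frac{2(p-1)}{3}
\end{equation*}
directions. By Theorem~\ref{thm:Gacs}, it is a line.
\end{proof}

\subsection{The counterexample}
For $x\in\FF_p$, the product $px$ is a well-defined element of $\ZZ/p^2$. We denote by $\tilde x$ the integer representing $x$ in the interval $(-p/2,p/2)$. For $p$ odd, these representatives satisfy
\begin{equation}\label{eq:balanced}
\sum_{x\in\FF_p}\tilde x=0\quad\text{in }\ZZ.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ithm:plane}]
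Let $G=(\ZZ/p^2)^2$ with coordinates $(X,Y)$, and let $I$ be as in Lemma~\ref{lem:test}. Our subgroups are $pG$ and the kernels of the following epimorphisms $G\to\ZZ/p^2$:
\begin{equation}\label{eq:forms}
Y-paX\ \ (a\in I),\qquad X-paY\ \ (a\in I),\qquad Y-\lambda X\ \ (\lambda=1,2,3).
\end{equation}
These are $2|I|+4=m$ subgroups of order $p^2$. Suppose for a contradiction that $S$ is a common transversal.

Since $S$ is a transversal of $pG$, there are functions $u,v\colon\FF_p^2\to\FF_p$ such that $S$ consists of the points
\begin{equation*}
s(x,y)=\big(\tilde x+p\,u(x,y),\ \tilde y+p\,v(x,y)\big)\qquad(x,y\in\FF_p).
\end{equation*}
The remaining conditions say that each map in~\eqref{eq:forms} restricts to a bijection from $S$ to $\ZZ/p^2$.

The value of $Y-paX$ at $s(x,y)$ is $\tilde y+p\,(v(x,y)-ax)$. Therefore, for fixed $y$, the map $x\mapsto v(x,y)-ax$ is injective for every $a\in I$. Lemma~\ref{lem:test} implies that $v$ is affine in $x$. By symmetry, $u$ is affine in $y$. We can thus write
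\begin{equation}\label{eq:affine}
v(x,y)=\alpha(y)\,x+\beta(y)\qquad\text{and}\qquad u(x,y)=\gamma(x)\,y+\delta(x)
\end{equation}
for some functions $\alpha,\beta,\gamma,\delta\colon\FF_p\to\FF_p$.

Fix now $\lambda\in\{1,2,3\}$ and $c\in\{0,1\}$, and let $L\se\FF_p^2$ be the line $y=\lambda x+c$. We compute in two ways the sum of $Y-\lambda X$ over the points $s(x,y)$ with $(x,y)\in L$. On the one hand, these are precisely the points of $S$ at which $Y-\lambda X$ is congruent to $c$ modulo $p$. By bijectivity, the sum is
\begin{equation*}
\sum_{j=0}^{p-1}(c+pj)=pc+p^2\,\frac{p-1}{2}=pc\quad\text{in }\ZZ/p^2.
\end{equation*}
On the other hand, each of $x$ and $y$ runs once through $\FF_p$ along $L$. Hence the terms $\tilde y-\lambda\tilde x$ add up to zero by~\eqref{eq:balanced}, and the sum is $p\sum_L(v-\lambda u)$. It follows that $\sum_L(v-\lambda u)=c$ holds in $\FF_p$.

We substitute~\eqref{eq:affine}, parametrizing $L$ by $y$ for the function $v$ and by $x$ for the function $u$. This gives
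\begin{equation*}
\sum_{y\in\FF_p}\Big(\alpha(y)\,\frac{y-c}{\lambda}+\beta(y)\Big)-\lambda\sum_{x\in\FF_p}\big(\gamma(x)\,(\lambda x+c)+\delta(x)\big)=c.
\end{equation*}
Set $\bar\alpha=\sum_y\alpha(y)$ and $\bar\gamma=\sum_x\gamma(x)$; these do not depend on $\lambda$. Subtracting the identity for $c=0$ from the identity for $c=1$, we find $-\bar\alpha/\lambda-\lambda\bar\gamma=1$. That is,
\begin{equation*}
\bar\gamma\,\lambda^2+\lambda+\bar\alpha=0\qquad\text{for }\lambda=1,2,3.
\end{equation*}
This is impossible, since a non-zero polynomial of degree at most two cannot have three roots in $\FF_p$.

The statement about lattices follows by Lemma~\ref{lem:dictionary} with $N=p^2\ZZ^2$.
\end{proof}

\subsection{Isomorphic subgroups}
It is classical that lattices with triangular bases having the same diagonal share a box as fundamental domain. We show that such bases can be found in the situation of Proposition~\ref{iprop:isomorphic}.

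\begin{prop}\label{prop:box}
Let $q$ be a prime and let $\Lambda_1,\ldots,\Lambda_m$ be lattices in $\RR^d$ with $m\leq q$. Suppose that they all contain a lattice $N$ such that the quotients $\Lambda_j/N$ are mutually isomorphic $q$-groups.

Then some half-open parallelepiped is a fundamental domain for every $\Lambda_j$.
\end{prop}

\begin{proof}
We argue by induction on $d$, the case $d=0$ being trivial. By the elementary divisor theorem, there are integers $0\leq a_1\leq\cdots\leq a_d$, independent of $j$, such that each $\Lambda_j$ has a basis $(f_{j,i})_i$ for which $(q^{a_i}f_{j,i})_i$ is a basis of $N$. Replacing $N$ by $q^{-a_1}N$ preserves the hypotheses, so that we can assume $a_1=0$.

The subgroup $N\cap q\Lambda_j$ of $N$ contains $qN$ but not $f_{j,1}$. It therefore corresponds to a proper subspace of $N/qN\cong\FF_q^d$. The union of these $m$ subspaces has at most $q(q^{d-1}-1)+1<q^d$ elements. Thus there is $v\in N$ lying in none of the $q\Lambda_j$. Upon dividing $v$ by an integer, we can assume moreover that $N\cap\RR v=\ZZ v$.

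The cyclic group $(\Lambda_j\cap\RR v)/\ZZ v$ embeds into $\Lambda_j/N$ and is hence a $q$-group. Since $v/q\notin\Lambda_j$, it is trivial. In other words, $\Lambda_j\cap\RR v=\ZZ v$ holds for all $j$.

Project along $v$ onto a complementary hyperplane. The images $\overline N\se\overline\Lambda_j$ are lattices in that hyperplane, and $\overline\Lambda_j/\overline N\cong\Lambda_j/N$ because the projection has the same kernel on $N$ and on $\Lambda_j$. By induction, the $\overline\Lambda_j$ have a common fundamental parallelepiped $\overline\Omega$. In any coset of $\Lambda_j$, the points that project into $\overline\Omega$ form a single coset of $\ZZ v$. Exactly one of them lies in $\overline\Omega+[0,1)v$, which is therefore the desired parallelepiped.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{iprop:isomorphic}]
Let $G$ be the ambient group. Both $G$ and the $A_j$ are the products of their Sylow subgroups, and a product of common transversals is a common transversal. We can thus assume that $G$ is a $q$-group for some prime $q$. If the $A_j$ are trivial, then $G$ itself is a common transversal. Otherwise, $m\leq q$ holds by assumption.

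Choose an epimorphism $\ZZ^d\to G$ with kernel $K$ and let $\Lambda_j$ be the preimage of $A_j$. If the $A_j$ are isomorphic, then Proposition~\ref{prop:box} applies with $N=K$. Suppose instead that all $G/A_j\cong\ZZ^d/\Lambda_j$ are isomorphic to $\bigoplus_{i=1}^d\ZZ/q^{b_i}$. Choose $r$ with $q^rG=0$ and set $N=q^r\ZZ^d$. Then $\Lambda_j/N\cong\bigoplus_{i=1}^d\ZZ/q^{r-b_i}$ for all $j$, so that Proposition~\ref{prop:box} applies again.

In both cases, the $\Lambda_j$ have a common fundamental domain. By Lemma~\ref{lem:dictionary}, the subgroups $A_j=\Lambda_j/K$ have a common transversal in $G=\ZZ^d/K$.
\end{proof}

\end{document}
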